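\documentclass[11pt,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\spl}{\operatorname{split}}

\title{The Optimal Discrepancy of $H$-factors and Other Separable Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brada\v{c}, Christoph and Gishboliner found, for every graph $H$, the minimum degree which forces an $H$-factor of linear discrepancy in every $2$-edge-coloring. We ask how large the discrepancy is, and determine it asymptotically, for every $H$, in three settings. First, in complete graphs and hypergraphs with any number $q$ of colors, some coloring with only $q$ types of vertices is asymptotically extremal. This holds not only for $H$-factors but for all degenerate graphs $F$ with small edge separators, including trees and planar graphs of maximum degree $o(n)$. For two colors it gives an explicit formula and the sharp universal lower bound $(\sqrt5-2-o(1))e(F)$. Second, for every minimum degree above the K\"uhn--Osthus threshold, we find the optimal constant as the number of colors grows. Third, we show that the oriented discrepancy of $H$-factors and of powers of Hamilton cycles is asymptotically minimized by a blowup of a tournament of prescribed order, which addresses a problem of Freschi and Lo.
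\end{abstract}

\section{Introduction}

In a discrepancy problem one colors a ground set and asks how evenly the colors can be spread over every member of a given family of subsets. In this paper the ground set is the edge set of a graph $G$, and the family consists of all copies of a spanning graph $F$.

\begin{definition}
Let $F,G$ be graphs, or $k$-graphs, on $n$ vertices, and let $f:E(G)\to[q]$ be a coloring. Then $m(F,f)$ is the largest number of edges of one color in a copy of $F$ in $G$. We write $m_q(F)$ for the minimum of $m(F,f)$ over all $q$-colorings of the complete ($k$-)graph. The \emph{discrepancy} of $F$ is $\disc(F)=2m_2(F)-e(F)$.
\end{definition}

Erd\H{o}s, F\"uredi, Loebl and S\'os~\cite{EFLS} proved that $\disc(F)=\Omega(n-1-\Delta(F))$ for every tree $F$. Hollom, Lichev, Mond and Portier~\cite{HLMP} extended this to more colors, and Christoph, Gishboliner and Krivelevich~\cite{CGK} obtained linear bounds for general graphs without isolated vertices. The asymptotic value of $m_q(F)$ is known in far fewer cases. The main ones are perfect matchings and Hamilton cycles (see~\cite{GKM}) and, for two colors, $K_r$-factors and $2$-factors~\cite{CGK}.

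The picture is similar when $G$ is only assumed to have large minimum degree. An \emph{$H$-tiling} is a collection of vertex-disjoint copies of $H$, and an \emph{$H$-factor} is a spanning $H$-tiling. K\"uhn and Osthus defined a parameter $\chi^*(H)$, with $\chi(H)-1<\chi^*(H)\le\chi(H)$, and proved the following result, which is tight up to the value of $C$.

\begin{theorem}[\cite{KO}]\label{thm:KO}
For every graph $H$ with at least one edge there is $C$ such that, whenever $|H|$ divides $n$, every $n$-vertex graph $G$ with $\delta(G)\ge(1-1/\chi^*(H))n+C$ has an $H$-factor.
\end{theorem}

Balogh, Csaba, Pluh\'ar and Treglown~\cite{BCPT} found the minimum degree which forces a $K_r$-factor of linear discrepancy in every $2$-coloring. Brada\v{c}, Christoph and Gishboliner~\cite{BCG} did the same for every graph $H$, and Chan, Cheng, Gishboliner and Li~\cite{CCGL} treated cliques with many colors. These theorems say when the discrepancy is linear, but not how large it is. For perfect matchings and Hamilton cycles, the optimal constant as a function of the minimum degree was found by Behague, Chakraborti and Le\'on~\cite{BCL}. Our aim is to obtain optimal constants for every $H$.

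We begin with complete host graphs, where our results go well beyond $H$-factors.

\begin{definition}
A graph or $k$-graph $F$ is \emph{$(\eps,s)$-separable} if one can delete at most $\eps e(F)$ edges so that every remaining component has at most $s$ vertices.
\end{definition}

Suppose that we color the edges inside a set of $m$ vertices blue and all other edges red. This is the construction which is extremal in~\cite{CGK}, and it shows that $\disc(F)$ is at most
\[
\spl(F):=\min_{0\le m\le n}\ \max_{Y\subseteq V(F),\,|Y|=m}\bigl|2e_F(Y)-e(F)\bigr|.
\]

\begin{theorem}\label{thm:two}
For all $d\in\mathbb N$ and $\eps>0$ there is $\kappa>0$ such that the following holds for large $n$. Let $F$ be an $n$-vertex graph such that
\begin{enumerate}[label=(\roman*),nosep]
\item $F$ is $d$-degenerate and $(\eps,\kappa n)$-separable, or
\item $F$ is $(\eps,\kappa\log n)$-separable.
\end{enumerate}
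Then $\spl(F)-8\eps e(F)\le\disc(F)\le\spl(F)$.
\end{theorem}

Thus $\disc(F)=\spl(F)-o(e(F))$ for all $H$-factors, for powers of Hamilton cycles, and for all bounded-degree graphs of bandwidth $o(n)$. The same holds for trees, planar graphs and $K_p$-minor-free graphs of maximum degree $\Delta=o(n)$. Indeed, such graphs have bounded degeneracy and balanced edge separators of size $O_p(\sqrt{\Delta n})$~\cite{JLS}, which can be removed repeatedly. (If $e(F)<\kappa n/2$, nothing needs to be removed.) The formula has the following consequence.

\begin{corollary}\label{cor:golden}
Every graph $F$ as in Theorem~\ref{thm:two} satisfies $\disc(F)\ge(\sqrt5-2-12\eps)e(F)$. The constant $\sqrt5-2$ is best possible.
\end{corollary}

Theorem~\ref{thm:two} is derived from our main result, which covers any number of colors and any uniformity.

\begin{definition}[Pattern]
A \emph{pattern} $P$ assigns a color in $[q]$ to each multiset of $k$ elements of $[q]$. A coloring \emph{follows $P$} on disjoint sets $V_1,\dots,V_q$ if every edge $\{v_1,\dots,v_k\}$ with $v_j\in V_{i_j}$ has color $P(i_1,\dots,i_k)$. A \emph{$q$-part coloring} of the complete $k$-graph is one which follows a pattern on a partition of the vertex set into $q$ possibly empty sets. Let $m_q^*(F)$ be the minimum of $m(F,f)$ over all $q$-part colorings $f$.
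\end{definition}

\begin{theorem}\label{thm:main}
For all $k,q\ge2$, $d\in\mathbb N$ and $\eps>0$ there is $\kappa>0$ such that the following holds for large $n$. Let $F$ be an $n$-vertex graph satisfying (i) or (ii), or an $n$-vertex $k$-graph which is $(\eps,d)$-separable. Then
\[
m_q^*(F)-2\eps e(F)\le m_q(F)\le m_q^*(F).
\]
\end{theorem}

We show in Section~\ref{sec:examples} that separability cannot be dropped, that $\log n$ has the right order in (ii), and that $q$ parts may be needed. A simple closed formula for general $q$ should not be expected: already for star forests it would decide which projective planes exist.

We now turn to minimum degree conditions. For $0<\delta<1$ put
\begin{equation}\label{eq:weights}
\beta=1-\delta,\qquad t=\lceil1/\beta\rceil,\qquad w_1=\dots=w_{t-1}=\beta,\qquad w_t=1-(t-1)\beta .
\end{equation}
Note that $0<w_t\le\beta$, and that $t\ge\chi(H)$ if $\delta>1-1/\chi^*(H)$.

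\begin{definition}[$\Lambda(H,\delta)$]
For $0\le j\le t-1$, let $D_j$ be the largest number of neighbors that a vertex of $H$ can have in the union of $j$ classes of a proper $t$-vertex-coloring of $H$, where classes may be empty. Define
\[
\Lambda(H,\delta)=\min_T\sum_{i=1}^t w_iD_{d^+_T(i)},
\]
where $T$ ranges over the tournaments on $[t]$ and $d_T^+$ denotes outdegree.
\end{definition}

\begin{theorem}\label{thm:many}
Let $H$ be a graph with at least one edge, let $1-1/\chi^*(H)<\delta<1$ and let $\eps>0$. There is $q_0$ such that the following holds whenever $q_0\le q\le n/q_0$ and $|H|$ divides $n$. Let $F$ be the $H$-factor on $n$ vertices. The minimum of $m(F,f)$, over all $n$-vertex graphs $G$ with $\delta(G)\ge\lfloor\delta n\rfloor$ and all $q$-colorings $f$ of $G$, equals $(\Lambda(H,\delta)\pm\eps)n/q$.
\end{theorem}

For $H=K_r$, the proportion of edges guaranteed in one color is $(2-r(1-\delta)+o(1))/q$ as $q\to\infty$. For $r=2$ this agrees with~\cite{BCL}.

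Our last result concerns oriented discrepancy, introduced by Gishboliner, Krivelevich and Michaeli~\cite{GKMo}. For oriented graphs $F$ and $G$, consider an embedding of the underlying graph of $F$ into that of $G$. An edge of $F$ is \emph{forward} if the embedding preserves its direction. Let $\vec m(F,G)$ be the largest possible number of forward edges. Freschi and Lo~\cite{FL} proved that $\vec m(F,G)\ge\delta(G)$ if $F$ is the directed Hamilton cycle and $\delta(G)\ge n/2$. They asked about powers of Hamilton cycles and about other oriented graphs. A lower bound for squares of Hamilton cycles was given by Chang, Cheng, Wang, Wei and Yan~\cite{CCWWY}.

For a tournament $T$ on $[t]$, let $B_n(T)$ be the complete $t$-partite graph on $n$ vertices whose parts $B_1,\dots,B_t$ satisfy $|B_i|=\lceil\beta n\rceil$ for $i<t$, oriented according to $T$. Its minimum degree is $\lfloor\delta n\rfloor$.

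\begin{theorem}\label{thm:oriented}
Fix $\eps>0$ and $\delta<1$, and let $n$ be large. Let $F$ be
\begin{enumerate}[label=(\alph*),nosep]
\item the $n$-vertex $H$-factor, where $H$ is a fixed oriented graph with an edge and $\delta>1-1/\chi^*(H)$, or
\item the $\ell$-th power of the directed $n$-cycle, where $\ell$ is fixed and $\delta>\ell/(\ell+1)$.
\end{enumerate}
For every $n$-vertex oriented graph $G$ with $\delta(G)\ge\lfloor\delta n\rfloor$ there is a tournament $T$ on $[t]$ such that $\vec m(F,G)\ge\vec m(F,B_n(T))-\eps n$.
\end{theorem}

So for every $\delta$ above the existence threshold, the optimal constant is found by examining finitely many tournaments. We do not determine the optimal constant for a fixed number of colors when $\delta<1$. That problem remains open for general $H$.

The work closest to Theorem~\ref{thm:main} is by Liu, Turevskii, Wang and Yan~\cite{LTWY}. They express the size of the largest \emph{monochromatic} $H$-tiling guaranteed in a $q$-colored complete graph by finitely many linear programs, using a multipartite Ramsey argument to obtain a colored template. We claim no novelty for the general plan of reaching a bounded template through linear programming and Ramsey's theorem. In our problem, copies which use several colors also count, and the components may differ from each other and have linear size and unbounded degrees.

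Sections~\ref{sec:notation} and~\ref{sec:overview} contain notation and an overview. Section~\ref{sec:general} proves two general lemmas, Section~\ref{sec:patterns} finds patterns in arbitrary colorings, and Section~\ref{sec:degree} collects the tools for minimum degree conditions. The main results are derived in Section~\ref{sec:main}, and Section~\ref{sec:examples} gives examples.

\section{Notation}\label{sec:notation}

A $k$-graph is a $k$-uniform hypergraph. We write $|F|$ and $e(F)$ for the numbers of vertices and edges of $F$, and $e_F(Y)$ for the number of edges inside $Y$. A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbors. For an oriented graph, degrees, tilings and $\chi^*$ refer to the underlying graph. For a function $u$ on a set $V$ we put $u(V)=\sum_{v\in V}u(v)$.

A sequence of vertices is an \emph{$\ell$-walk} if any two terms at most $\ell$ positions apart are adjacent. It is an \emph{$\ell$-path} if, in addition, its terms are distinct. We write $a\ll b$ if $a$ is sufficiently small in terms of $b$.

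\section{Proof Overview}\label{sec:overview}

Fix a coloring and a color $c$. If $F$ has small components, then maximizing the number of edges of color $c$ is a packing problem. The dual of its fractional relaxation gives each host vertex $v$ a \emph{price} $u_c(v)$. The obvious relaxation has an integrality gap. We remove the gap by insisting that every vertex of $F$ has $b$ candidate images, for a large constant $b$. A fractional solution can then be rounded by independent sampling followed by a bipartite matching, however large the components are.

In a complete host, each vertex now has a price vector in $\mathbb R^q$. By Carath\'eodory's theorem, the average price vector is approximately dominated by a mixture of $q$ popular price vectors. The corresponding $q$ vertex sets contain a pattern. Consider the $q$-part coloring with this pattern, whose part sizes are the weights of the mixture. Every component of a copy of $F$ in this coloring can be imitated inside the $q$ sets, and the total price of the imitations is at most roughly the price of the whole vertex set. By duality, the original coloring has an equally good copy of $F$.

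Under a minimum degree condition the $q$ sets might not be joined to each other. If there is only one price function, however, we can choose a clique of cheap vertices greedily. This proves Theorem~\ref{thm:oriented}. When there are many colors, each color is concentrated around a small set of vertices. This defines an orientation of the host graph and reduces Theorem~\ref{thm:many} to a single function as well.

\section{General Lemmas}\label{sec:general}

A \emph{$b$-placement} of a ($k$-)graph $J$ in a set $V$ is a family $\pi=(\pi(x))_{x\in V(J)}$ of pairwise disjoint $b$-subsets of $V$. It \emph{uses} the elements of these subsets. Its \emph{price} with respect to $u:V\to\mathbb R_{\ge0}$ is
\[
u(\pi)=\frac1b\sum_{x\in V(J)}\ \sum_{v\in\pi(x)}u(v).
\]

\begin{lemma}\label{lem:price}
Let $V$ be a finite set and let $J_1,\dots,J_s$ be vertex-disjoint ($k$-)graphs. For each $j$, let $\Pi_j$ be a set of $b$-placements of $J_j$ in $V$, each with a value $g(\pi)\ge0$. Then there are $u:V\to\mathbb R_{\ge0}$ and $y_1,\dots,y_s\ge0$ such that
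\begin{equation}\label{eq:dual}
g(\pi)\le u(\pi)+y_j\qquad\text{for all $j$ and all }\pi\in\Pi_j,
\end{equation}
and such that the following holds with $L=u(V)+\sum_jy_j$. One can randomly choose $\pi_j\in\Pi_j\cup\{\emptyset\}$, and an injective partial map $\psi$ from $\bigcup_jV(J_j)$ to $V$ with $\psi(x)\in\pi_j(x)$ for all $x\in V(J_j)$ in its domain, so that
\begin{enumerate}[nosep]
\item $\mathbb E\sum_jg(\pi_j)=L$, where $g(\emptyset)=0$;
\item for each $x\in V(J_j)$, conditioned on any outcome $\pi_j\ne\emptyset$, the probability that $\psi(x)$ is undefined is at most $2/\sqrt b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Maximize $\sum_{j,\pi}z_{j,\pi}g(\pi)$ over $z_{j,\pi}\ge0$, subject to
\[
\sum_{\pi\in\Pi_j}z_{j,\pi}\le1\quad(j\in[s]),\qquad\qquad
\frac1b\sum_j\ \sum_{\pi\in\Pi_j\text{ using }v}z_{j,\pi}\le1\quad(v\in V).
\]
An optimal dual solution $(u,y)$ satisfies \eqref{eq:dual}, and $L$ is the common optimal value. Take an optimal $z$ and choose the $\pi_j$ independently, with $\mathbb P(\pi_j=\pi)=z_{j,\pi}$. This gives Item 1.

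Let $N(v)$ be the number of chosen placements which use $v$. Form a bipartite graph by joining each $x\in V(J_j)$ to all $v\in\pi_j(x)$, and give the edge $xv$ weight $1/\max\{b,N(v)\}$. Here $x$ has degree at most $b$ and $v$ has degree $N(v)$, so the weights form a fractional matching. In a bipartite graph, every fractional matching is a convex combination of matchings. Let $\psi$ be a random matching chosen according to this combination. Given all the placements, with $\pi_j\neq\emptyset$, a vertex $x\in V(J_j)$ is unmatched with probability
\[
\frac1b\sum_{v\in\pi_j(x)}\Bigl(1-\frac b{\max\{b,N(v)\}}\Bigr)\le\frac1b\sum_{v\in\pi_j(x)}\frac{\max\{N(v)-b,0\}}b .
\]
Now condition only on $\pi_j$, and let $v\in\pi_j(x)$. Then $N(v)-1$ is a sum of independent indicators with mean at most $b$, and hence with variance at most $b$. Therefore $\mathbb E\max\{N(v)-b,0\}\le1+\sqrt b\le2\sqrt b$, and Item 2 follows.
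\end{proof}

The second lemma is the source of the number of parts in Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:select}
For all $q$ and $0<\theta<1$ there is $\gamma>0$ such that the following holds for large $n$. Let $|V|=n$ and $u_1,\dots,u_q:V\to\mathbb R_{\ge0}$. Then there are disjoint sets $V_1,\dots,V_q\subseteq V$ of size at least $\gamma n$, and integers $n_1,\dots,n_q\ge0$ with sum $n$, such that
\[
\sum_{i=1}^qn_i\max_{v\in V_i}u_c(v)\le(1+\theta)u_c(V)\qquad\text{for every }c\in[q].
\]
\end{lemma}

\begin{proof}
A function which vanishes identically imposes no condition, so we may assume that $u_c(V)=n$ for all $c$. Put $\xi=\theta/10$. Discard every $v$ with $u_c(v)>q/\xi$ for some $c$; there are at most $\xi n$ such vertices. For the others, round each coordinate of $(u_1(v),\dots,u_q(v))$ up to a multiple of $\xi$, and call the result $\hat u(v)$. This divides the vertices into at most $M=(q/\xi^2+2)^q$ classes. Discard the classes of size less than $\xi n/M$. At least $(1-2\xi)n$ vertices remain. Hence every coordinate of the average $p$ of $\hat u$ over these vertices is at most $1/(1-2\xi)+\xi\le1+4\xi$.

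The point $p$ lies in the convex hull $Q\subseteq\mathbb R^q$ of the remaining vectors. Move $p$ in direction $(-1,\dots,-1)$ as far as possible inside $Q$. The resulting point lies in a face of dimension at most $q-1$. By Carath\'eodory's theorem it is a convex combination $\sum_{i=1}^q\lambda_ip_i$ of vectors of remaining classes, not necessarily distinct. Choose disjoint sets $V_i$ of size $\lfloor\xi n/(qM)\rfloor$, with $V_i$ inside the class of $p_i$. Choose integers $0\le n_i\le\lambda_in+1$ with sum $n$. The sum in the statement is then at most $(1+4\xi)n+q(q/\xi+\xi)\le(1+\theta)n$.
\end{proof}

\section{Patterns}\label{sec:patterns}

In this section we show that any $q$ sets of linear size in a colored complete graph can imitate some pattern. We use the following form of Ramsey's theorem.

\begin{lemma}\label{lem:ramsey}
For all $k,q,s$ there is $R=R(k,q,s)$ with the following property. If $W_1,\dots,W_q$ are disjoint sets of size at least $R$ in a $q$-colored complete $k$-graph, then the coloring follows a pattern on some sets $S_i\subseteq W_i$ of size $s$. Moreover, $R(2,q,s)\le2^{O_q(s)}$.
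\end{lemma}

\begin{proof}
For the first statement, apply the product Ramsey theorem (see~\cite{GRS}) once for each multiset of $k$ elements of $[q]$. For the second, put $s'=q^qs$ and do the following for $i=1,\dots,q$. Choose a monochromatic clique $K$ of size $s'$ in $W_i$. Shrink each $W_j$ with $j>i$ by a factor of at most $q^{s'}$, so that every vertex of $K$ is joined to $W_j$ in a single color. Let $S_i$ consist of $s$ vertices of $K$ which agree on all these colors. Any $q^{qs'}$ vertices contain a monochromatic clique of size $s'$, so $R=q^{2qs'}$ suffices.
\end{proof}

A pair $(U,U')$ is \emph{$\sigma$-regular} in a given color if any subsets of $U$ and $U'$ of relative size at least $\sigma$ span the same density of this color as $(U,U')$, up to an error of $\sigma$. We need a standard consequence of the multicolor regularity lemma (see~\cite{KS}). It is obtained by taking a sufficiently regular partition which refines the given sets, and picking clusters at random.

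\begin{lemma}\label{lem:reg}
For all $q,R$ and $\gamma,\sigma>0$ there is $\eta>0$ such that the following holds for large $n$. Let $V_1,\dots,V_q$ be disjoint sets of size at least $\gamma n$ in a $q$-colored $K_n$. Then there are disjoint sets $U_{i,a}\subseteq V_i$, for $i\in[q]$ and $a\in[R]$, of size at least $\eta n$, any two of which form a $\sigma$-regular pair in every color.
\end{lemma}

We say that an edge $e$ of $J$ \emph{has color $c$ in a placement $\pi$} if every edge with one vertex in each of the sets $\pi(x)$, $x\in e$, has color $c$.

\begin{lemma}\label{lem:embed}
For all $k,q,d,b$ and $\gamma,\theta>0$ there is $\kappa>0$ such that the following holds for large $n$. Let $\mathcal J$ be one of the following families: the $d$-degenerate graphs on at most $\kappa n$ vertices, the graphs on at most $\kappa\log n$ vertices, or the $k$-graphs on at most $d$ vertices. Let $V_1,\dots,V_q$ be disjoint sets of size at least $\gamma n$ in a $q$-colored complete ($k$-)graph on $n$ vertices.

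Then there is a pattern $P$ with the following property. For every $J\in\mathcal J$ and $\phi:V(J)\to[q]$ there is a $b$-placement $\pi$ of $J$, with $\pi(x)\subseteq V_{\phi(x)}$ for all $x$, in which all but at most $\theta e(J)$ edges $e$ have color $P(\phi(e))$.
\end{lemma}

\begin{proof}
For the last two families, apply Lemma~\ref{lem:ramsey} with $s=b\max_{J\in\mathcal J}|J|$. In these cases no edge is exceptional.

For the first family, put $s=\lceil2/\theta\rceil$ and $\alpha=(2q)^{-bd}$. Choose $\sigma\le\alpha$ so that $bd\sigma(2/\alpha)^{bd}\le\theta/2$. Apply Lemma~\ref{lem:reg} with $R=R(2,q,s)$, and let $\kappa=\alpha\eta/(2b)$. Label each pair of sets $U_{i,a}$ with a color of density at least $1/q$ in this pair. By Lemma~\ref{lem:ramsey}, we may assume that the labels follow a pattern $P$ on the sets with $a\in[s]$.

Let $J$ and $\phi$ be given. A random choice gives a map $a:V(J)\to[s]$ such that at most $e(J)/s\le\theta e(J)/2$ edges $xy$ have $a(x)=a(y)$. Delete these edges, and put $U_x=U_{\phi(x),a(x)}$. Process the vertices in an order in which each has at most $d$ earlier neighbors. On reaching $x$, let $C_x$ be the set of vertices of $U_x$ which are joined to all of $\pi(y)$ in color $P(\phi(x),\phi(y))$, for every earlier neighbor $y$ of $x$. If $|C_x|<\alpha|U_x|$, say that $x$ \emph{fails} and replace $C_x$ by $U_x$. Then choose the $b$ elements of $\pi(x)$ one at a time, uniformly among the unused vertices of $C_x$.

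At most $b\kappa n\le\alpha|U_x|/2$ vertices are ever used. So, whatever the history, each of these choices takes any given value with probability at most $2/(\alpha|U_x|)$. Fix $x$ and consider the sequence of at most $bd$ vertices chosen for its earlier neighbors. Each outcome of this sequence is at most $(2/\alpha)^{bd}$ times as likely as it would be for independent uniform vertices of the corresponding sets $U_y$.

Suppose that the vertices were independent and uniform, and reveal them one by one. As long as the set of candidates for $C_x$ has size at least $\sigma|U_x|$, regularity shows that the next vertex retains a proportion at least $1/q-\sigma\ge1/(2q)$ of it, except with probability at most $\sigma$. So we would have $|C_x|<\alpha|U_x|$ with probability at most $bd\sigma$. In the actual process, $x$ therefore fails with probability at most $bd\sigma(2/\alpha)^{bd}\le\theta/2$.

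An undeleted edge has the required color unless its later endpoint fails. Hence the expected number of exceptional edges is at most $\theta e(J)$.
\end{proof}

\section{Graphs of large minimum degree}\label{sec:degree}

\subsection{Cheap tournaments}

In this subsection $\delta\in(0,1)$ is fixed, and $\beta,t,w_i$ are as in \eqref{eq:weights}. For a tournament $T$, let $T(s)$ be its blowup with classes of size $s$. Choosing a clique greedily according to dual weights is a known device in fractional tiling problems; see Martin and Skokan~\cite{MS} and Hladk\'y, Hu and Piguet~\cite{HHP}. We need a robust version.

\begin{lemma}\label{lem:greedy}
For all $s$ and $\theta>0$ there are $\xi,\gamma>0$ such that the following holds for large $n$. Let $G$ be an oriented graph on an $n$-set $V$ with $\delta(G)\ge(\delta-\xi)n$, and let $u:V\to\mathbb R_{\ge0}$. Then there are a tournament $T$ on $[t]$ and numbers $p_1,\dots,p_t\ge0$ with
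\[
\sum_{i=1}^tw_ip_i\le(1+\theta)\frac{u(V)}n
\]
such that $G$ contains at least $\gamma n^{ts}$ labeled, correctly oriented copies of $T(s)$ in which every vertex $v$ of the $i$-th class has $u(v)\le p_i$.
\end{lemma}

\begin{proof}
Take $\xi\ll\theta,w_t,1/t$, and list the vertices as $v_1,\dots,v_n$ in nondecreasing order of $u$. For $i\in[t]$ put $a_i=\lceil((i-1)\beta+t\xi)n\rceil$ and $p_i=u(v_{a_i})$, and put $a_{t+1}=n$. Then $a_{i+1}-a_i\ge w_in/(1+\theta)$ and $u(V)\ge\sum_i(a_{i+1}-a_i)p_i$. This gives the displayed inequality.

Each vertex has at most $(\beta+\xi)n$ non-neighbors, itself included. So any $i-1$ vertices have at least $\xi n$ common neighbors among $v_1,\dots,v_{a_i}$. Hence there are at least $(\xi n)^t$ cliques $(x_1,\dots,x_t)$ with $u(x_i)\le p_i$ for all $i$. At least $2^{-t^2}(\xi n)^t$ of them are oriented according to the same tournament $T$. Apply Jensen's inequality once in each coordinate, as in~\cite{Erdos}. This gives at least $(2^{-t^2}\xi^t)^{s^t}n^{ts}$ arrays $(x_{i,j})_{i\in[t],j\in[s]}$ all of whose transversals are among these cliques. Only $O(n^{ts-1})$ arrays repeat a vertex.
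\end{proof}

Together with Lemma~\ref{lem:price}, this transfers tilings from $B_n(T)$ to an arbitrary host.

\begin{lemma}\label{lem:tiling}
For every oriented graph $H$ on $h$ vertices and every $0<\eps<1$ there is $\xi>0$ such that the following holds for all large $n$ and $n'$. For every $n'$-vertex oriented graph $G$ with $\delta(G)\ge(\delta-\xi)n'$ there is a tournament $T$ on $[t]$ with the following property. If $B_n(T)$ has an $H$-tiling with $\lfloor n/h\rfloor$ copies and $\mu n$ forward edges, then $G$ has an $H$-tiling which misses at most $\eps n'$ vertices and has at least $(\mu-\eps)n'$ forward edges.
\end{lemma}

\begin{proof}
Put $K=2h^2/\eps$, $\theta=\eps/(4(K+h))$ and $b=\lceil(2h/\theta)^2\rceil$. Apply Lemma~\ref{lem:price} to $\lfloor n'/h\rfloor$ disjoint copies of $H$, with $V=V(G)$. Allow those $b$-placements $\pi$ in which $\pi(x)$ is completely joined to $\pi(y)$ for every edge $xy$ of $H$. Let $g(\pi)$ be $K$ plus the number of edges $x\to y$ of $H$ for which all these edges are directed from $\pi(x)$ to $\pi(y)$. We obtain $u$, $y_j$ and $L$. All the components are isomorphic, so \eqref{eq:dual} holds with $y_*=\min_jy_j$ in place of $y_j$. Apply Lemma~\ref{lem:greedy} to $u$ with $s=bh$, and fix one of the resulting copies of $T(bh)$.

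Each copy of $H$ in $B_n(T)$ can be imitated by an allowed placement inside $T(bh)$, using the $i$-th class for the vertices in $B_i$. Summing \eqref{eq:dual} over the given tiling, we get
\[
K\lfloor n/h\rfloor+\mu n\le\sum_{i=1}^t|B_i|p_i+\frac nh\,y_*\le(1+2\theta)\frac n{n'}L .
\]
Thus $L\ge(1-3\theta)(K/h+\mu)n'$.

In the random choice of Lemma~\ref{lem:price}, keep the copies of $H$ on which $\psi$ is defined everywhere. Their expected total value is at least $(1-2h/\sqrt b)L\ge(1-\theta)L$. Since $\mu\le h$, we obtain a tiling with $N$ copies and $\Phi$ forward edges, where
\[
KN+\Phi\ge(1-4\theta)(K/h+\mu)n'\ge(K/h+\mu-\eps)n'.
\]
As $N\le n'/h$, we have $\Phi\ge(\mu-\eps)n'$. As $\Phi\le hn'$, we have $n'-hN\le h(h+\eps)n'/K\le\eps n'$.
\end{proof}

\subsection{Completing powers of cycles}

This subsection is used only for Theorem~\ref{thm:oriented}(b). The arguments are standard, and we include them for completeness. Connecting lemmas of this kind go back to Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS}, and the absorbing method to R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}.

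\begin{lemma}\label{lem:connect}
For all $\ell\ge1$, $\eta>0$ and every sufficiently large $a$, there is $\gamma>0$ with the following property. Suppose that any at most $\ell+1$ vertices of an $m$-vertex graph have at least $\eta m$ common neighbors. Then any two ordered $\ell$-cliques $X,Y$ are joined by at least $\gamma m^a$ $\ell$-walks of the form $X,z_1,\dots,z_a,Y$.
\end{lemma}

\begin{proof}
An $\ell$-walk can always be prolonged in at least $\eta m$ ways, so it suffices to find one suitable value of $a$. For $\ell=1$ take $a=1$, and proceed by induction on $\ell$.

Fix a vertex $z$. Greedily choose $\ell$-tuples $X',Y'$ in $N(z)$ such that $X,X'$ and $Y',Y$ are $\ell$-walks. The graph induced on $N(z)$ satisfies the hypothesis for $\ell-1$. So there are many $(\ell-1)$-walks $Q$ in $N(z)$ which start with $X'$, end with $Y'$ and have $(p+1)\ell$ terms, where $p=p(\ell,\eta)$. Altogether there are $\Omega(m^{(p+1)\ell+1})$ pairs $(Q,z)$. By convexity, there are $\Omega(m^{(p+1)\ell+p})$ ways to choose such a walk $Q$ together with common neighbors $z_1,\dots,z_p$ of all its terms. Cut $Q$ into $p+1$ blocks of length $\ell$ and insert $z_1,\dots,z_p$ between consecutive blocks. Adding $X$ and $Y$ at the two ends gives an $\ell$-walk.
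\end{proof}

If $X,Y$ are disjoint and $m$ is large, then one of these walks is an $\ell$-path.

\begin{lemma}\label{lem:complete}
For all $\ell\ge1$ and $\eta>0$ there is $\zeta>0$ such that the following holds for large $m$. Let $G$ be a graph and let $U$ be a set of $m$ vertices in which every vertex of $G$ has at least $(\frac\ell{\ell+1}+\eta)m$ neighbors. Suppose that $V(G)\setminus U$ is partitioned into at most $\zeta m$ $\ell$-paths, each with at least $2\ell$ vertices. Then $G$ contains the $\ell$-th power of a Hamilton cycle which traverses each of these paths in its given direction.
\end{lemma}

\begin{proof}
Take $a$ from Lemma~\ref{lem:connect} for $\ell$ and $\eta/4$, and let $\zeta\ll\alpha\ll\eta,1/a,1/\ell$. An \emph{absorber} for $v\in U$ is an $\ell$-path with $2\ell$ vertices in $N(v)\cap U$. Inserting $v$ in its middle gives another $\ell$-path. Any $\ell+1$ vertices have at least $\eta m$ common neighbors in $U$, so each $v$ has at least $(\eta m/2)^{2\ell}$ absorbers.

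Select every $2\ell$-vertex $\ell$-path in $U$ independently with probability $\alpha m^{1-2\ell}/2$. The expected number of intersecting pairs is at most $\ell^2\alpha^2m$. Delete these pairs. By the Chernoff and Markov inequalities, we can obtain at most $\alpha m$ disjoint paths, including at least $\alpha^2m$ absorbers for each $v\in U$. Join them into one $\ell$-path by applying Lemma~\ref{lem:connect} repeatedly, each time to the unused part of $U$ together with the two ends to be joined.

Choose a random set $R$ of $\lfloor\alpha^2m/2\rfloor$ unused vertices of $U$. With high probability, every vertex of $U$, and each of the first and last $\ell$ vertices of each given path, has at least $(\frac\ell{\ell+1}+\frac\eta2)|R|$ neighbors in $R$. By Theorem~\ref{thm:KO}, all but at most $1/\zeta$ of the remaining vertices of $U$ can be covered by disjoint $\ell$-paths with $\lceil1/\zeta\rceil$ vertices each.

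We now have at most $2\zeta m+1$ paths. Join them cyclically through $R$, using Lemma~\ref{lem:connect} as before. At most $\alpha^2m$ vertices are left over. Insert each of them into an absorber of its own.
\end{proof}

\section{Proof of the main results}\label{sec:main}

We assume throughout that $\eps<1$.

\subsection{Proof of Theorem~\ref{thm:main}}

The upper bound is trivial. Deleting $\eps e(F)$ edges does not increase $m_q$, and it decreases $m_q^*$ by at most $\eps e(F)$. It therefore suffices to prove that $m_q(F)\ge m_q^*(F)-\eps e(F)$ when the components $J_1,\dots,J_s$ of $F$ all belong to one of the families $\mathcal J$ of Lemma~\ref{lem:embed}. Put $\theta=\eps/3$ and $b=\lceil(2k/\theta)^2\rceil$. Take $\gamma$ from Lemma~\ref{lem:select}, and then $\kappa$ from Lemma~\ref{lem:embed}.

Let $f$ be a $q$-coloring of the complete ($k$-)graph on an $n$-set $V$. For each color $c$, apply Lemma~\ref{lem:price} with all $b$-placements allowed, the value $g_c(\pi)$ being the number of edges which have color $c$ in $\pi$. We obtain $u_c$, $y_{c,j}$ and $L_c$. Extend the random map $\psi$ arbitrarily to a bijection $V(F)\to V$. An edge which has color $c$ in $\pi_j$ is mapped to an edge of color $c$ whenever $\psi$ was defined on all its vertices. Taking expectations gives
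\begin{equation}\label{eq:round}
m(F,f)\ge(1-2k/\sqrt b)L_c\ge(1-\theta)L_c\qquad\text{for every }c\in[q].
\end{equation}

Apply Lemma~\ref{lem:select} to $u_1,\dots,u_q$ to obtain $V_i$ and $n_i$. Apply Lemma~\ref{lem:embed} to $V_1,\dots,V_q$ to obtain a pattern $P$. The $q$-part coloring with pattern $P$ and part sizes $n_1,\dots,n_q$ contains a copy of $F$ with at least $m_q^*(F)$ edges of some color $c$. In other words, there is $\phi:V(F)\to[q]$ with $|\phi^{-1}(i)|=n_i$ such that $P(\phi(e))=c$ for at least $m_q^*(F)$ edges $e$.

For each $j$, let $\pi'_j$ be the placement of $J_j$ which Lemma~\ref{lem:embed} provides for $\phi$. These placements may overlap, which is harmless. By \eqref{eq:dual},
\[
m_q^*(F)-\theta e(F)\le\sum_jg_c(\pi'_j)\le\sum_j\bigl(u_c(\pi'_j)+y_{c,j}\bigr)\le\sum_{i=1}^qn_i\max_{v\in V_i}u_c(v)+\sum_jy_{c,j}\le(1+\theta)L_c .
\]
Combining this with \eqref{eq:round} and $m_q^*(F)\le e(F)$, we get $m(F,f)\ge m_q^*(F)-3\theta e(F)$. \qed

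\subsection{Proof of Theorem~\ref{thm:two} and Corollary~\ref{cor:golden}}

Take $\kappa\le\eps/2$ small enough for Theorem~\ref{thm:main} with $k=q=2$. Let $F'$ be obtained from $F$ by deleting at most $\eps e(F)$ edges so that all components have at most $\eps n/2$ vertices. Arrange the vertices on a cycle so that each component of $F'$ is an interval. For a given $m$, let $Y$ be a uniformly random interval of length $m$. Each edge of $F'$ has exactly one end in $Y$ with probability at most $\eps$. It has both ends in $Y$ with probability at least $m/n-\eps$.

Consider a $2$-part coloring $f$ with pattern $P$. If $P(1,1)=P(2,2)$, then mapping a suitable interval onto the first part gives $m(F,f)\ge(1-2\eps)e(F)$. Otherwise, the edges of one color are exactly those inside one part, so $2m(F,f)-e(F)\ge\spl(F)$. Since $\spl(F)\le e(F)$, both cases give $2m_2^*(F)-e(F)\ge\spl(F)-4\eps e(F)$. Theorem~\ref{thm:two} now follows from Theorem~\ref{thm:main}.

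For the corollary, fix $m$ and put $y=m/n$. Some interval $Y$ of length $m$ has $e_F(Y)\ge(y-2\eps)e(F)$. A uniformly random $m$-set spans at most $y^2e(F)$ edges in expectation. Therefore
\[
\spl(F)\ge\Bigl(\min_{0\le y\le1}\max\{2y-1,\,1-2y^2\}-4\eps\Bigr)e(F)=(\sqrt5-2-4\eps)e(F),
\]
where the minimum is attained at $y_0=(\sqrt5-1)/2$. Finally, if $F$ is a $K_r$-factor, then by convexity every set of $yn$ vertices spans between $\frac{y(yr-1)}{r-1}e(F)$ and $y\,e(F)$ edges. Taking $m=\lfloor y_0n\rfloor$ gives $\disc(F)\le(\sqrt5-2+O(1/r))e(F)$. \qed

\subsection{Proof of Theorem~\ref{thm:many}}

Write $h=|H|$ and $\Lambda=\Lambda(H,\delta)$. Note that $\Lambda<h$, and that $n\ge q_0^2$ is large.

\paragraph{The construction.} Let $T$ attain the minimum in the definition of $\Lambda$. Label the vertices of $B_n(T)$ with the $q$ colors, as evenly as possible within each part. Give each edge the label of its tail. In any copy of $H$, a vertex of $B_i$ is the tail of at most $D_{d_T^+(i)}$ edges. So the number of edges of any one color in an $H$-factor is at most
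\[
\sum_{i=1}^t\Bigl(\frac{w_in}q+2\Bigr)D_{d^+_T(i)}\le\frac{\Lambda n}q+2th\le(\Lambda+\eps)\frac nq .
\]

\paragraph{The lower bound.} Put $\theta=\eps/(2h)$ and $K=2h^3/\eps$. Take $\gamma$ from Lemma~\ref{lem:greedy} with $s=h$, and put $\rho=\gamma/(4th)$. Let $q_0$ be large in terms of all these constants. Let $G$ and $f$ be given, and write $V=V(G)$. By Theorem~\ref{thm:KO}, every $H$-tiling with at most $h^3n/q$ vertices extends to an $H$-factor. We may assume that $m(F,f)\le hn/q$.

For each color $c$, take a maximal family of disjoint copies of $H$ which each contain an edge of color $c$, and let $A_c$ be its vertex set. The family has at most $hn/q$ members, since otherwise we could extend $\lfloor hn/q\rfloor+1$ of them to an $H$-factor. Hence $|A_c|\le h^2n/q$. By maximality, every copy of $H$ with an edge of color $c$ meets $A_c$.

Say that $x$ \emph{owns} the edge $xy$ if $x\in A_{f(xy)}$. Orient every edge away from one of its owners, and arbitrarily if it has none. Let $W(x)$ be the largest $j$ with the following property: for every $S\subseteq V\setminus\{x\}$ with $|S|\le\rho n$, some copy of $H$ in $G-S$ contains at least $j$ edges owned by $x$. Put $W(x)=0$ if there is no such $j$. Note that $W(x)<h$.

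\begin{claim}\label{claim:W}
$W(V)\ge(\Lambda-\eps/2)n$.
\end{claim}

\begin{proof}
Apply Lemma~\ref{lem:greedy} with $u=W$, obtaining $T$, numbers $p_i$, and at least $\gamma n^{th}$ copies of $T(h)$. Call a copy \emph{bad} if it has an edge $xy$ and a vertex $z\notin\{x,y\}$ with $z\in A_{f(xy)}$, and \emph{good} otherwise. There are at most $(th)^3h^2n^{th}/q\le\gamma n^{th}/2$ bad copies. Since $t\ge\chi(H)$, every edge $xy$ of $T(h)$ lies in a copy of $H$ inside $T(h)$, and this copy of $H$ meets $A_{f(xy)}$. It follows that in a good copy, every edge is owned by its tail.

Fix $i\in[t]$. Some vertex $x$ is the first vertex of the $i$-th class in at least $\gamma n^{th-1}/2$ good copies. A set $S\not\ni x$ of size at most $\rho n$ meets at most $th\rho n^{th-1}=\gamma n^{th-1}/4$ of them, so one of them avoids $S$. The classes of a proper $t$-coloring of $H$ can be permuted freely. Hence this copy of $T(h)$ contains a copy of $H$ in which $x$ is the tail of $D_{d^+_T(i)}$ edges. Therefore $p_i\ge W(x)\ge D_{d_T^+(i)}$. It follows that $\Lambda\le\sum_iw_ip_i\le(1+\theta)W(V)/n$, which implies the claim.
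\end{proof}

Let $X$ be the set of vertices $x$ with $W(x)\ge1$ which lie in at most $K$ of the sets $A_c$. Since $\sum_c|A_c|\le h^2n$, at most $h^2n/K$ vertices lie in more than $K$ of these sets. By Claim~\ref{claim:W},
\[
W(X)\ge W(V)-h^3n/K\ge(\Lambda-\eps)n .
\]
For each $x\in X$ in turn, choose a copy $H_x$ of $H$ with at least $W(x)$ edges owned by $x$, subject to the following condition. For every $c$ with $x\in A_c$, the copy $H_x$ avoids $A_c\setminus\{x\}$ and all previously chosen $H_{x'}$ with $x'\in A_c$. By the same condition for $x'$, these earlier copies do not contain $x$. At most $Kh^3n/q\le\rho n$ vertices are forbidden, so the choice is possible.

For each $c$, the copies $H_x$ with $x\in X\cap A_c$ form an $H$-tiling with at most $h^3n/q$ vertices. It extends to an $H$-factor $F_c$. Each edge of $H_x$ which is owned by $x$ and has color $c$ belongs to $F_c$. Summing over $c$, we get $q\cdot m(F,f)\ge W(X)\ge(\Lambda-\eps)n$. \qed

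\subsection{Proof of Theorem~\ref{thm:oriented}}

Let $2\eta>0$ be the difference between $\delta$ and its lower bound in (a) or (b). Put $C=e(F)/n$, which is a constant, and take $\alpha\ll\eps,\eta,1/C$. In case (b), let $H$ be the $\ell$-th power of the directed path on $h$ vertices, where $1/h\ll\alpha$. In case (a), put $h=|H|$.

Choose a random set $A$ of $\lfloor\alpha n\rfloor$ vertices of $G$. With high probability, every vertex is adjacent to a proportion at least $\delta-o(1)$ of $A$, and also of $V(G)\setminus A$. Apply Lemma~\ref{lem:tiling} to $G-A$, with $\alpha^2$ in place of $\eps$, to obtain a tournament $T$.

The graph $B_n(T)$ contains the underlying graph of $F$, by Theorem~\ref{thm:KO} or Lemma~\ref{lem:complete}. Take an embedding with $\vec m(F,B_n(T))$ forward edges. It gives an $H$-tiling with $\lfloor n/h\rfloor$ copies and at least $\vec m(F,B_n(T))-\alpha n$ forward edges. In case (b), this tiling is obtained by cutting the cycle into segments, which loses at most $\ell^2n/h+O(1)$ edges. By Lemma~\ref{lem:tiling}, the graph $G-A$ has an $H$-tiling which misses at most $\alpha^2n$ of its vertices and has at least
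\[
\vec m(F,B_n(T))-(C+2)\alpha n\ge\vec m(F,B_n(T))-\eps n
\]
forward edges.

Let $U\supseteq A$ be the set of uncovered vertices of $G$. Then $|U|\le|A|+\alpha^2n$, so every vertex has at least $(\delta-\eta)|U|$ neighbors in $U$. In case (a), $h$ divides $|U|$, and Theorem~\ref{thm:KO} gives an $H$-factor of $G[U]$. In case (b), the tiling has at most $n/h\le\zeta|U|$ paths, so Lemma~\ref{lem:complete} applies. In both cases the tiling extends to an embedding of $F$ which keeps all its forward edges. \qed

\section{Examples}\label{sec:examples}

We first evaluate our formulas in some cases, and then show that the hypotheses and the number of parts in Theorem~\ref{thm:main} are needed.

\begin{itemize}[leftmargin=*]
\item \emph{$H$-factors in two colors.} Let $Q_H$ be the convex hull of the points $(|Y|/|H|,\ 2e_H(Y)/e(H)-1)$ for $Y\subseteq V(H)$. For the $n$-vertex $H$-factor $F$, the corresponding points are averages of these, and they approximate all of $Q_H$ up to $O(1/n)$. Theorem~\ref{thm:two} gives
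\[
\lim_{n\to\infty}\frac{\disc(F)}{e(F)}=\min_{0\le y\le1}\max\{|z|:(y,z)\in Q_H\}.
\]

\item \emph{Values of $\Lambda$.} For $H=K_r$ we have $D_j=\min\{j,r-1\}$. Any $s$ vertices of a tournament have total outdegree at least $\binom s2$, and $s(r-1)-\binom s2\le\binom r2$. Hence $\sum_i(r-1-D_{d_T^+(i)})\le\binom r2$, and so
\[
\Lambda(K_r,\delta)=r-1-(1-\delta)\binom r2,
\]
with equality for the transitive tournament with $d^+_T(i)=i-1$. If $H$ is bipartite, then $D_j=\Delta(H)$ for all $j\ge1$, so $\Lambda(H,\delta)=\delta\Delta(H)$.

Transitive tournaments are not always optimal. Let $H$ be the disjoint union of $K_4$ and $K_{1,2}$, and let $\delta>3/4$. Then $D_0=0$, $D_1=D_2=2$, and $D_j=3$ for $j\ge3$. Transitive tournaments give at least $3-5\beta$. A sink dominated by a cyclic triangle, with all other vertices dominating these four, gives $3-6\beta$.

\item \emph{The order $\log n$ in (ii) is optimal.} Let $F$ be a $K_r$-factor with $C\log n\le r=o(n)$, where $C$ is a large constant. In a random $2$-coloring, with high probability every $K_r$ has discrepancy at most $0.1\binom r2$. On the other hand, the proof of Corollary~\ref{cor:golden} gives $\spl(F)\ge(\sqrt5-2-o(1))e(F)$. The same example shows that degeneracy cannot be dropped from (i).

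\item \emph{Separability is needed, even for bounded degree.} Let $F$ be the disjoint union of two $d$-regular graphs on $n/2$ vertices whose nontrivial eigenvalues are at most $3\sqrt d$ in absolute value. Divide $K_n$ into $s$ equal parts, and color it according to a symmetric Hadamard matrix of order $s$. This matrix has norm $\sqrt s$. So the expander mixing lemma bounds the discrepancy of every copy of $F$ by $dn/\sqrt s+3\sqrt d\,sn$. This is less than $0.01e(F)$ if $1/d\ll1/s\ll1$.

In contrast, $m_2^*(F)\ge(5/9-o(1))e(F)$. To see this, let the larger part $Y$ have size $yn$ and be blue inside. Compare a random embedding with an embedding which puts one component inside $Y$ and the other randomly on the remaining vertices. All the following proportions hold up to $o(1)$. If the edges between the parts are blue, the first embedding is at least $3/4$ blue. If the smaller part is blue inside, the second is at least $3/4$ blue. Otherwise the first has red proportion $1-y^2$, and the second has blue proportion $(1+(2y-1)^2)/2$. One of these is at least $5/9$.

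\item \emph{Projective planes.} Let $F$ consist of $\sqrt n$ stars with $\sqrt n$ vertices each. Let $p\ge2$, $q=p^2+p+1$ and $\lambda=(p+1)/q$. We claim that $m_q(F)\le(\lambda+o(1))n$ if and only if there is a projective plane of order $p$.

Given a plane, take $q$ equal parts indexed by its points, and color each edge by a line through the corresponding point or points. Each color touches $(\lambda+o(1))n$ vertices, so a forest has at most this many edges in each color.

Conversely, by Theorem~\ref{thm:main} we may assume that the bound is attained by $q$-part colorings with a fixed pattern, whose relative part sizes converge to numbers $a_x$. Ignore the parts with $a_x=0$. Let $S_x$ be the set of colors on the remaining edges which touch part $x$. By placing the centers of the stars suitably, we get $(\sum_{x:c\in S_x}a_x-o(1))n$ edges of color $c$. So each such sum is at most $\lambda$. The sets $S_x$ pairwise intersect, and hence
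\[
|S_x|\lambda\ge\sum_ya_y|S_x\cap S_y|\ge1+(|S_x|-1)a_x .
\]
As $p\lambda<1$, this gives $|S_x|\ge p+1$. Since $\sum_xa_x|S_x|\le q\lambda=p+1$, all the sets have size exactly $p+1$, and the display then gives $a_x\le1/q$. Thus all $q$ parts are needed, they have equal weights, and equality holds throughout. So the $S_x$ are $q$ subsets of $[q]$ of size $p+1$, any two of which share exactly one element. They form a projective plane of order $p$.
\end{itemize}

\end{document}
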